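\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Orth}{{\rm O}}
\numberwithin{equation}{section}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{corollary}[lemma]{\bf Corollary}
\newtheorem{definition}[lemma]{\bf Definition}
\newtheorem{example}[lemma]{\bf Example}

\begin{document}

\title[Waring rank of powers of quadrics]{The Waring rank of powers of
quadrics and the catalecticant bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any fixed number $n\ge 3$ of variables, the complex Waring rank of high
powers of a non-degenerate quadric is shown to exceed the catalecticant bound
by a constant factor.
\end{abstract}

\maketitle
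\tableofcontents

\section{Introduction}

The Waring rank $\rk f$ of a complex form of degree $d$ is the least number of
$d$-th powers of linear forms with sum $f$. Let
$$q=q_n=x_1^2+\ldots+x_n^2,\qquad T_{n,s}=\binom{s+n-1}{n-1}.$$
The problem of finding $\rk q_n^s$ was studied by Reznick \cite{Rez} for real
linear forms and by Flavi \cite{Fla1,Fla2} for complex ones. Their work gives
the following picture.

\medskip
(a) The middle catalecticant of $q_n^s$ is non-degenerate, so
$\rk q_n^s\ge T_{n,s}$. A decomposition with $T_{n,s}$ summands is called
{\sl tight}.

\medskip
(b) The ternary form $q_3^s$ is a limit of sums of $T_{3,s}$ powers
\cite{Fla1}. Hence no equation of a secant variety can improve (a) for $n=3$.

\medskip
(c) Real tight decompositions are tight spherical designs, and these exist
only for few pairs $(n,s)$. Over $\CC$ tight decompositions have been excluded
for most $n$ if $s=2$, for $n\not\equiv 2 \bmod 3$ if $s=3$, and for
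$(n,s)=(3,4)$, see \cite{Fla2}.

\medskip
Flavi conjectures in the introduction of \cite{Fla2} that for fixed $n$ and
large $s$ the rank of $q_n^s$ is even greater than the rank of a general form,
which is asymptotic to $\frac{2^{n-1}}{n}T_{n,s}$. In this range, however, no
lower bound beyond (a) seems to be known. We prove that (a) is not
asymptotically sharp for any $n\ge3$.

\begin{theorem}\label{main}
For every $n\ge 3$
$$\liminf_{s\to\infty}\ \frac{\rk q_n^s}{T_{n,s}}\ \ge\ 1+4^{-n-1}.$$
For $n=3$ and every $s\ge1$
$$\rk q_3^s\ \ge\ \max\Big\{\frac{81}{160}\,s^2,\ \
\binom{s+2}{2}+\frac{s-2}{5}\Big\}.$$
\end{theorem}

\begin{corollary}
The rank of $q_3^s$ is greater than its border rank for all $s\ge3$, and the
lower limit of their quotient is at least $81/80$.
\end{corollary}

The question of when equality holds in (a) reduces completely to the real case.

\begin{theorem}\label{tight}
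Every tight decomposition of $q_n^s$ over $\CC$ is carried to a real one by an
element of $\Orth(n,\CC)$.
\end{theorem}

Thus the list of Reznick \cite[Proposition 9.2]{Rez}, which rests on the work
of Bannai and Damerell \cite{BD}, is valid over $\CC$. If $n\ge3$, $s\ge2$ and
$\rk q_n^s=T_{n,s}$, then $(n,s)$ is $(3,2)$, $(j^2-2,2)$ with $j$ odd,
$(3j^2-4,3)$ or $(24,5)$.

Theorem \ref{main} does not reach the value conjectured by Flavi. For $n=3$ the
conjecture calls for the constant $2/3$ in place of $81/160$.

A decomposition of $q^s$ amounts to a cubature formula for the sphere with
complex nodes and weights, and (a) is the bound of Delsarte, Goethals and Seidel
\cite{DGS}. For real nodes and positive weights Yudin \cite{Yud} improved this
bound by a constant factor, which is larger than ours. His method, linear
programming, depends on positivity. We evaluate vector valued polynomials at the
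nodes instead. Such polynomials have two natural filtrations, by degree and by
highest weight, and each of them yields a space on which evaluation is injective.
The main point, Proposition \ref{inj}, is that for suitable parameters
evaluation remains injective on the sum of the two spaces.

\section{Apolarity and cubature formulas}

Let $R=\CC[x_1,\ldots,x_n]$, and write $x\cdot y$ for the bilinear form
belonging to $q$. Let $S\subset\RR^n$ be the unit sphere with its invariant
probability measure. Then $\int_S(u\cdot x)^{2s}du$ is a positive multiple of
$q^s$. Comparing coefficients, we see that $q^s$ is a linear combination of
$(a_1\cdot x)^{2s},\ldots,(a_r\cdot x)^{2s}$ if and only if there are
$w_j\in\CC$ with
\begin{equation}\label{apolar}
\int_S f=\sum_{j=1}^r w_jf(a_j)\qquad\hbox{for all } f\in R_{2s}.
\end{equation}
In this case no non-zero $f\in R_s$ vanishes at all $a_j$, because
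$\int_S f\bar f>0$. Here $\bar f$ is obtained by conjugating the coefficients.
This is the bound (a).

\begin{definition}
A cubature formula of degree $t$ consists of nodes $a_1,\ldots,a_N\in\CC^n$
with $q(a_j)=1$ and weights $w_j\in\CC$, such that
$\int_Sf=\sum w_jf(a_j)$ for all polynomials $f$ of degree at most $t$.
\end{definition}

\begin{lemma}\label{reduce}
There is a cubature formula of degree $2k$ with at most $2\rk q^{k+1}$ nodes.
\end{lemma}

\begin{proof}
Apply the Laplace operator to $q^{k+1}=\sum(a_j\cdot x)^{2k+2}$. This expresses
a non-zero multiple of $q^k$ as $\sum q(a_j)(a_j\cdot x)^{2k}$. The isotropic
$a_j$ drop out, and we scale the others to have $q(a_j)=1$. We obtain
(\ref{apolar}) in degree $2k$, and, multiplying by powers of $q$, in all
smaller even degrees. If each weight is divided equally between $a_j$ and
$-a_j$, the formula holds for odd forms as well.
\end{proof}

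\begin{proof}[Proof of Theorem \ref{tight}]
Suppose that (\ref{apolar}) holds with $r=T=T_{n,s}$. Let $f_1,\ldots,f_T$ be a
real basis of $R_s$ which is orthonormal on $S$. The square matrix
$(\sqrt{w_j}f_\alpha(a_j))$ is orthogonal. So the kernel
$K(x,y)=\sum f_\alpha(x)f_\alpha(y)$ satisfies
$$w_jK(a_i,a_j)=\delta_{ij}.$$
Since $K(x,x)=Tq(x)^s$, no $a_j$ is isotropic, and after scaling to $q(a_j)=1$
all weights equal $1/T$. This much is in \cite{Fla2}.

For $q(x)=q(y)=1$ the addition formula says that $K(x,y)$ is the Gegenbauer
polynomial $C_s^{n/2}(x\cdot y)$, cf. \cite{DGS}. Its zeros are real. Hence, if
$U$ is the $n\times T$ matrix with columns $a_j$, then $G=U^tU$ is real.
Formula (\ref{apolar}) for the forms $q^{s-1}x_\alpha x_\beta$ gives
$UU^t=\frac Tn\,{\rm Id}$. So $G$ has rank $n$ and $G^2=\frac TnG$. Therefore
$G$ is positive semi-definite, and $G=V^tV$ for a real $n\times T$ matrix $V$.
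Now $\ker U=\ker G=\ker V$, so $V=gU$ for some invertible $g$. From
$U^tU=V^tV$ we get $g^tg={\rm Id}$.
\end{proof}

\section{Linear syzygies in three variables}

In this section $n=3$. We compare the linear syzygies of an apolar set of
points with those of the apolar ideal. For plane quartics this comparison is
made by Schreyer in \cite[Section 2]{Sch}. A related one underlies M\"oller's
bound for cubature formulas \cite{Mol}.

Let $H$ be the space of harmonic forms of degree $s+1$, and let
$D=x\times\nabla=(D_1,D_2,D_3)$. The relations $D\times D=-D$ and
$D\cdot D=-(s+1)(s+2)$ on $H$ give, for $u\in H^3$,
\begin{gather*}
D\cdot(D\times u)=-D\cdot u,\\
D\times(D\times u)=D(D\cdot u)-D\times u+(s+1)(s+2)u.
\end{gather*}
In particular $D\times u=0$ only if $u=0$.

\begin{proposition}\label{linear}
$\rk q_3^s\ge\binom{s+2}{2}+\frac{s-2}{5}$.
\end{proposition}

\begin{proof}
Let $I\subset R$ be the ideal of the points $[a_j]\in\PP^2$ in (\ref{apolar}).
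Then $I_s=0$. The forms in $I_{s+1}$ are orthogonal to $R_{s-1}$ on $S$, so
$I_{s+1}\subset H$. Write $\dim(R/I)_{s+1}=T_{3,s}+\nu$. This number is at most
$r$, and the Hilbert function of $R/I$ does not decrease. Hence
$$\dim I_{s+1}=s+2-\nu,\qquad \dim I_{s+2}\le 2s+5-\nu.$$

As an ${\rm SO}(3)$-module $H^3=H\otimes\CC^3$ is the sum of the spaces of
harmonic forms of degrees $s$, $s+1$ and $s+2$. The map $u\mapsto x\cdot u$ is
injective on the first and the last summand, since its image contains a non-zero
harmonic form and a form which is not harmonic. So its kernel is $DH$. Thus the
linear syzygies of $I_{s+1}$ correspond to the elements of
$$E=\{v\in H\mid D_1v,D_2v,D_3v\in I\},$$
and
$$\dim E\ge3\dim I_{s+1}-\dim I_{s+2}\ge s+1-2\nu.$$
We claim that the map
$$E\oplus E^3\to (I_{s+1})^3,\qquad
(v,u)\mapsto Dv+D\times u=D\times(u-Dv)$$
is injective. This gives $4(s+1-2\nu)\le3(s+2-\nu)$, that is $5\nu\ge s-2$.

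An element of the kernel has $u=Dv$, so $v$ and all $D_iv$ lie in $E$. Let $a$
be one of the $a_j$. The gradient at $a$ of any element of $E$ is a multiple of
$a$. Write $\nabla v(a)=ca$, and let $B$ be the Hessian matrix of $v$ at $a$.
By Euler's formula $Ba=sca$. For a skew matrix $K$ the form
$(Kx)\cdot\nabla v$ lies in $E$, and its gradient at $a$ is $(B-c)Ka$. Hence
$B-c$ maps $a^\bot$ into $\CC a$.

If $q(a)\ne0$, the eigenvalues of $B$ are therefore $sc,c,c$. If $q(a)=0$, then
$B$ preserves the flag $\CC a\subset a^\bot\subset\CC^3$. Since $B$ is symmetric
and $\CC^3/a^\bot$ is dual to $\CC a$, its eigenvalues are $sc,c,sc$. But $B$
has trace zero, so $c=0$ in both cases. Thus the partial derivatives of $v$ lie
in $I_s=0$, and $v=0$.
\end{proof}

For $s=2,3,4$ the proposition gives $6,11,16$. These are the exact ranks, see
\cite{Rez,Fla2}.

\section{Vector valued spherical harmonics}

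Let $n\ge3$ be arbitrary. Denote by $H_a$ the space of harmonic forms of degree
$a$ in $n$ variables, and by $h_n(a)$ its dimension. We regard
$$A=R/(q-1)=\bigoplus_{a\ge0}H_a$$
as a ring of complex valued functions on $S$. The space
$A_{\le b}=\bigoplus_{a\le b}H_a$ has dimension $h_{n+1}(b)$.

For $l\ge\tau\ge0$ let $[l,\tau]$ be the irreducible representation of
$\Orth(n)$ whose Young diagram has rows of lengths $l$ and $\tau$. For $n=3$
only $\tau=0,1$ occur, and this restriction is understood in all formulas. We use
the following standard facts, cf. \cite{GW,Koi}. The tensor product rule is
\begin{equation}\label{tensor}
H_a\otimes H_m=\bigoplus_{c,\tau\ge0,\ c+\tau\le\min(a,m)}[a+m-\tau-2c,\tau].
\end{equation}
The representation $[k,\sigma]$ of $\Orth(n+1)$ restricts to
$\bigoplus_{\tau\le\sigma\le l\le k}[l,\tau]$. The restriction of $[l,\tau]$ to
$\Orth(n-1)$ contains the space $H'_\sigma$ of harmonic forms of degree $\sigma$
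in $n-1$ variables once if $\tau\le\sigma\le l$, and otherwise not at all.
Finally, for $l\ge1$ Weyl's formula reads
\begin{equation}\label{weyl}
\dim[l,\tau]=h_n(l)\,h_{n-2}(\tau)
\Big(1-\frac{\tau(\tau+n-4)}{(l+1)(l+n-3)}\Big).
\end{equation}

Fix $m\ge1$ and an invariant Hermitian product on $H_m$, linear in the first
argument. Consider the module
$$M=A\otimes H_m$$
of polynomial maps $S\to H_m$. For $F,G\in M$ the pointwise product
$\langle F,G\rangle$ is an element of $A$. We put
$(F,G)=\int_S\langle F,G\rangle$. Let $M(l,\tau)$ be the isotypic component of
type $[l,\tau]$. The two filtrations of $M$ are
$$P_b=A_{\le b}\otimes H_m\qquad\hbox{and}\qquad
M_{\le k}=\bigoplus_{\tau\le l\le k}M(l,\tau).$$
They satisfy
\begin{equation}\label{degree}
\langle P_b,P_{b'}\rangle\subset A_{\le b+b'},\qquad
\langle M_{\le k},M_{\le k}\rangle\subset A_{\le2k}.
\end{equation}
The first inclusion is clear. For the second, note that the weights of the
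rotation group of a coordinate plane on $[l,\tau]$ lie between $-l$ and $l$. So
the products span a subrepresentation of $A$ with weights at most $2k$, whereas
$H_a$ contains the weight $a$.

Under the stabilizer of $x\in S$ the space $H_m$ splits as
$H'_0\oplus\ldots\oplus H'_m$. Let $\pi_\sigma(x)$ be the orthogonal projections
onto the summands. The Casimir operator of the stabilizer is
$$\Omega(x)=\sum_{\sigma=0}^m\theta_\sigma\pi_\sigma(x),\qquad
\theta_\sigma=\sigma(\sigma+n-3).$$
In terms of the infinitesimal rotations $J_{\alpha\beta}$ of $H_m$,
$$\Omega(x)=m(m+n-2)+\sum_\beta\Big(\sum_\alpha x_\alpha J_{\alpha\beta}\Big)^2.$$
So $\Omega$ is an equivariant endomorphism of $M$ with
$\Omega P_b\subset P_{b+2}$. As the $\theta_\sigma$ are distinct, the
$\pi_\sigma$ are polynomials in $\Omega$. We let a function $\gamma$ on
$\{0,\ldots,m\}$ act on $M$ as $\sum\gamma(\sigma)\pi_\sigma$. If $\gamma$ is
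real, then $\langle\gamma F,G\rangle=\langle F,\gamma G\rangle$. Let $\Pi_c$ be
the space of functions which are polynomials of degree at most $c$ in
$\theta_\sigma$. Then
\begin{equation}\label{raise}
\Pi_cP_b\subset P_{b+2c}.
\end{equation}
By Frobenius reciprocity $\pi_\sigma M$ contains $[l,\tau]$ once if
$\tau\le\sigma\le l$, and otherwise not at all.

For $l\ge m$ we define
$$W_l(\sigma)=(l-\sigma)!\,(l+\sigma+n-3)!\,,\qquad
\varepsilon_l(\sigma)=\frac{(-1)^\sigma}{W_l(\sigma)}.$$
Note that for $l>m$
\begin{equation}\label{step}
W_l(\sigma)/W_{l-1}(\sigma)=\theta_l-\theta_\sigma.
\end{equation}

Now let $l\ge m\ge\tau$ and $r=m-\tau$. By (\ref{tensor}) there is an orthogonal
decomposition
$$M(l,\tau)=E_0\oplus\ldots\oplus E_r,\qquad
[l,\tau]\cong E_c\subset H_{l-m+\tau+2c}\otimes H_m.$$
We write $\propto$ for equality up to a non-zero factor independent of $\sigma$.

\begin{lemma}\label{weights}
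Let $\Phi\in E_0$ be a highest weight vector. There are non-zero real numbers
$c_\tau,\ldots,c_m$ such that
$$(\pi_\sigma\Phi,\pi_\sigma\Phi)\propto(-1)^\sigma c_\sigma W_l(\sigma)
\qquad\hbox{and}\qquad
\sum_{\sigma=\tau}^mc_\sigma\theta_\sigma^a=0\quad\hbox{for }0\le a<r.$$
\end{lemma}

For $n=3$ this is the classical expression of extreme Clebsch--Gordan
coefficients by the weight function of the Hahn polynomials. We give a proof for
all $n$.

\begin{proof}
Identify $H_m$ with the forms of degree $m$ in $\zeta\in\CC^n$ modulo
$q(\zeta)$. Let $V$ be the manifold of real orthonormal pairs $(x,v)$, with its
invariant measure. The substitution $\zeta=x+iv$ turns elements of $M$ into
functions on $V$. For fixed $x$ it is injective on $H_m$, because the multiples
of the vectors $x+iv$ are Zariski dense in the cone $q(\zeta)=0$. So $\pi_\sigma$
becomes the projection onto spherical harmonics of degree $\sigma$ in $v$. By
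Schur's lemma there are $\kappa_\sigma>0$, independent of $l$ and $\tau$, with
$$(F,F)=\kappa_\sigma\int_V|F|^2\qquad\hbox{for }F\in\pi_\sigma M.$$

Let $e=(1,i,0,\ldots,0)$. For $n\ge4$ let $e'=(0,0,1,i,0,\ldots,0)$ and
$$\Delta(x,\zeta)=(e\cdot x)(e'\cdot\zeta)-(e'\cdot x)(e\cdot\zeta).$$
For $n=3$ let $\Delta(x,\zeta)=\det(e,x,\zeta)$. Then we may take
$$\Phi=(e\cdot x)^{l-m}(e\cdot\zeta)^r\Delta(x,\zeta)^\tau.$$
On $V$ put $X=e\cdot x$, $z=-i(e\cdot v)/X$ and $\Delta=\Delta(x,v)$. With
$\lambda=l-\tau$ we have
$$\Phi=i^\tau\Delta^\tau X^\lambda(1-z)^r.$$

Let $\rho=2\tau+n-3$, and let $C_\nu$ be the Gegenbauer polynomials of index
$\rho/2$, normalized by $C_\nu(1)=1$. For $\rho=0$ these are the Chebyshev
polynomials. Throughout, $\sigma=\tau+\nu$ with $0\le\nu\le r$. For fixed $x$
with $X\ne0$ we can write $z=b\cdot v$ and $\Delta=b'\cdot v$ with complex
vectors $b,b'\in x^\bot$. Here $b\cdot b=1$ and $b\cdot b'=0$, and $b'$ is
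isotropic if $n\ge4$. Hence
$$u_\nu=\Delta^\tau X^\lambda C_\nu(z)$$
is a spherical harmonic of degree $\sigma$ in $v$. We define the $c_\sigma$ by
$$(1-z)^r=\sum_\sigma c_\sigma C_\nu(z),$$
so that $\pi_\sigma\Phi=i^\tau c_\sigma u_\nu$. The operator
$$-(1-z^2)\partial_z^2+(\rho+1)z\partial_z+\theta_\tau$$
has the eigenvalue $\theta_\sigma$ on $C_\nu$, and it lowers the order of
vanishing at $z=1$ by at most one. Apply it $a<r$ times to $(1-z)^r$ and put
$z=1$. This gives $\sum c_\sigma\theta_\sigma^a=0$.

Next we compute $N_l(\sigma)=\int_V|u_\nu|^2$. Rotation of $(x,v)$ in its own
plane preserves the measure on $V$ and fixes $\Delta$. Its generator maps
$\Delta^\tau X^\lambda\varphi(z)$ to $i\Delta^\tau X^\lambda L_\lambda\varphi(z)$,
where
$$L_\lambda=(1-z^2)\partial_z+\lambda z.$$
So $L_\lambda$ is self-adjoint for the Hermitian product which $L^2(V)$ induces
on polynomials $\varphi$ of degree at most $\lambda$. Put $\eta_0=0$,
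$\eta_\nu=\nu/(2\nu+\rho)$ for $\nu>0$, and $\xi_\nu=1-\eta_\nu$. The recurrences
$zC_\nu=\xi_\nu C_{\nu+1}+\eta_\nu C_{\nu-1}$ and
$(1-z^2)C_\nu'=\nu(C_{\nu-1}-zC_\nu)$ yield
$$L_\lambda C_\nu=(\lambda-\nu)\xi_\nu C_{\nu+1}
+(\lambda+\nu+\rho)\eta_\nu C_{\nu-1}.$$
Since the $u_\nu$ are orthogonal, we obtain for $\nu<r$
$$(l-\sigma)\,\xi_\nu N_l(\sigma+1)=(l+\sigma+n-2)\,\eta_{\nu+1}N_l(\sigma).$$
Thus
$$N_l(\sigma)\propto W_l(\sigma)/d_\nu,\qquad\hbox{where }\
d_0=1,\quad d_{\nu+1}=d_\nu\,\xi_\nu/\eta_{\nu+1}.$$
For $\tau=0$ this recursion gives $d_\sigma=h_{n-1}(\sigma)$.

The $c_\sigma$ do not depend on $l$, so to find them we may take $l=m$ and
$\lambda=r$. We have $(L_r\varphi)(-1)=-r\varphi(-1)$. Hence the polynomial
$\sum(-1)^\nu C_\nu/N_m(\sigma)$, which represents evaluation at $-1$, is an
eigenvector of $L_r$ with eigenvalue $-r$. The solutions of the first order
equation $L_r\varphi=-r\varphi$ are the multiples of $(1-z)^r$. Therefore
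$$c_\sigma\propto(-1)^\sigma d_\nu/W_m(\sigma).$$
For arbitrary $l$ it follows that
\begin{equation}\label{norm}
(\pi_\sigma\Phi,\pi_\sigma\Phi)=\kappa_\sigma c_\sigma^2N_l(\sigma)
\propto\kappa_\sigma d_\nu W_l(\sigma)/W_m(\sigma)^2.
\end{equation}

It remains to find $\kappa_\sigma$. For $l=m$ and $\tau=0$ the map $\Phi$ is
constant. By Schur's lemma $\int_S\pi_\sigma(x)\,dx$ is the scalar
$h_{n-1}(\sigma)/h_n(m)$. So in this case the left side of (\ref{norm}) is
proportional to $d_\sigma$, and $\kappa_\sigma\propto W_m(\sigma)$. Inserting
this into (\ref{norm}) proves the lemma.
\end{proof}

\begin{proposition}\label{flags}
Let $l\ge m\ge\tau$ and $r=m-\tau$. The map $\gamma\otimes u\mapsto\gamma u$ is
an isomorphism $\CC^{\{\tau,\ldots,m\}}\otimes E_0\to M(l,\tau)$. For
$0\le c\le r$
$$E_0\oplus\ldots\oplus E_c=\Pi_cE_0\qquad\hbox{and}\qquad
E_{r-c}\oplus\ldots\oplus E_r=\varepsilon_l\Pi_cE_0.$$
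\end{proposition}

\begin{proof}
By Lemma \ref{weights} the $r+1$ orthogonal spaces $\pi_\sigma E_0$,
$\tau\le\sigma\le m$, are non-zero. This gives the isomorphism. The first
equality follows from (\ref{raise}) by comparing dimensions. By Schur's lemma and
Lemma \ref{weights}, for $u,u'\in E_0$ and real functions $\gamma,\gamma'$,
$$(\varepsilon_l\gamma u,\gamma'u')={\rm const}\cdot(u,u')
\sum_\sigma c_\sigma\gamma(\sigma)\gamma'(\sigma).$$
For $c<r$ the sum vanishes if $\gamma\in\Pi_c$ and $\gamma'\in\Pi_{r-c-1}$. So
$\varepsilon_l\Pi_cE_0$ is orthogonal to $E_0,\ldots,E_{r-c-1}$, and the second
equality follows by comparing dimensions again.
\end{proof}

\begin{example}{\rm
Let $n=3$, $m=1$ and $\tau=0$. Then $E_0$ consists of the gradients
$lfx+\nabla_Sf$ of the forms $f\in H_l$, where $\nabla_S$ is the tangential
gradient. The operator $\varepsilon_l$ carries such a field to a multiple of
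$-(l+1)fx+\nabla_Sf$. This is the gradient of the harmonic function
$f/|x|^{2l+1}$, and its components lie in $H_{l+1}$.}
\end{example}

\section{Vector valued polynomials vanishing at the nodes}

The proof of the next lemma uses the standard methods of total positivity, cf.
\cite{Kar}.

\begin{lemma}\label{indep}
Let $m\le k\le l$ and $n_1,n_2,n_3\ge1$. The functions
$$(-1)^\sigma W_k(\sigma)\,\theta_\sigma^a\ \ (a<n_1),\qquad
\theta_\sigma^a\ \ (a<n_2),\qquad
W_k(\sigma)W_l(\sigma)\,\theta_\sigma^a\ \ (a<n_3),$$
with $a\ge0$, are linearly independent on any $n_1+n_2+n_3$ consecutive integers
in $\{0,\ldots,m\}$.
\end{lemma}

\begin{proof}
We have $W_j(\sigma)/W_j(0)\to1$ as $j\to\infty$. So (\ref{step}) shows that
$W_k(\sigma)W_l(\sigma)$ is a positive constant times $f(\theta_\sigma)$, where
$$f(y)=\prod_{j>k}\Big(1-\frac y{\theta_j}\Big)^{-1}
\prod_{j>l}\Big(1-\frac y{\theta_j}\Big)^{-1}=\sum_{\nu\ge0}f_\nu y^\nu.$$
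The series converges for $|y|<\theta_{k+1}$. Its coefficients are the complete
symmetric functions of an infinite summable sequence of positive numbers. Put
$f_\nu=0$ for $\nu<0$.

Consider the functions
$$1,y,\ldots,y^{n_2-1},\ f,yf,\ldots,y^{n_3-1}f.$$
We claim that the determinant of their values at $n_2+n_3$ increasing points
$y_\alpha\in[0,\theta_{k+1})$ is positive. Expand it by the Cauchy--Binet
formula. Each term is a generalized Vandermonde determinant
$\det(y_\alpha^{\mu_\beta})$, with increasing exponents $\mu_\beta$, times a
maximal minor of the matrix of Taylor coefficients. The first factor is
non-negative, and it is positive for the exponents $0,1,2,\ldots\,$. The second
factor vanishes unless the exponents are
$$0,1,\ldots,n_2-1,\ \nu_0,\ldots,\nu_{n_3-1}.$$
In that case it equals $\det(f_{\nu_b-a})_{0\le a,b<n_3}$. By the Jacobi--Trudi
formula this is a Schur function of our sequence, hence positive. The claim
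follows.

Now expand the determinant of all the functions in the lemma along the first
$n_1$ of them. The terms correspond to subsets $J$ of $n_1$ of the given
integers. The minor belonging to $J$ is a positive Vandermonde determinant times
$\prod_{\sigma\in J}(-1)^\sigma W_k(\sigma)$. The complementary minor is
positive by the claim. Because the integers are consecutive, the sign in the
Laplace expansion is $\prod_{\sigma\in J}(-1)^\sigma$, up to a sign independent
of $J$. So all terms are non-zero and have the same sign.
\end{proof}

\begin{proposition}\label{inj}
Let $p\ge1$, $m=2p$ and $k\ge3p$. If $F\in M_{\le k}+P_{k-p}$ vanishes at all
nodes of a cubature formula of degree $2k$, then $F=0$.
\end{proposition}

\begin{proof}
Let $I\subset A$ be the ideal of the nodes. The components of $F$ lie in $I$,
hence so does $\langle F,G\rangle$ for every $G\in M$. Therefore
\begin{equation}\label{test}
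\langle F,G\rangle\in A_{\le2k}\quad\Longrightarrow\quad(F,G)=0.
\end{equation}
Write $F=F'+F''$, where $F'\in M_{\le k}$, and $F''\in P_{k-p}$ has only
components of types $[l,\tau]$ with $l>k$.

\medskip
{\it Step 1: $F'\in\varepsilon_kP_{k-p}$.}
Let $G\in M_{\le k}\cap P_{k+p}$. By (\ref{degree}) both $\langle F',G\rangle$
and $\langle F'',G\rangle$ lie in $A_{\le2k}$. Hence $0=(F,G)=(F',G)$. So $F'$
lies in the sum of those summands $[l,\tau]\subset H_a\otimes H_m$ for which
$l\le k$ and $a>k+p$. For such a summand write $a=l+m-\tau-2c$ with $c\ge0$.
Then
$$l-\tau-2c>k-p.$$
In particular $l>m$, so Proposition \ref{flags} applies, and the summand is
$E_{r-c}$. By (\ref{step}) we have
$\varepsilon_l/\varepsilon_k=W_k/W_l\in\Pi_{k-l}$. Together with (\ref{raise})
this gives
$$E_{r-c}\subset\varepsilon_l\Pi_cE_0\subset\varepsilon_k\Pi_{c+k-l}E_0
\subset\varepsilon_kP_b,$$
where
$$b=l-m+\tau+2(c+k-l)=2k-2p-(l-\tau-2c)<k-p.$$

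\medskip
{\it Step 2: $F''=0$.}
Suppose that $G$ and $\varepsilon_kG$ both lie in $P_{k+p}$. By Step 1
$$\langle F,G\rangle=\langle\varepsilon_k^{-1}F',\varepsilon_kG\rangle
+\langle F'',G\rangle\in A_{\le2k},$$
so $(F,G)=0$. Fix a type $[l,\tau]$ with $l>k$ which occurs in $P_{k-p}$. This
means $l+\tau\le k+p$. Let $F_{l,\tau}$ be the component of $F$ of this type,
and put
$$c=\Big\lfloor\frac{k+p-l-\tau}2\Big\rfloor,\qquad d=p-\tau-c\ge1.$$
Then
$$P_{k-p}\cap M(l,\tau)=E_0\oplus\ldots\oplus E_c=\Pi_cE_0,$$
and this space contains $F_{l,\tau}$. Similarly
$$U:=P_{k+p}\cap M(l,\tau)=E_0\oplus\ldots\oplus E_{c+p}.$$
Since $r-(c+p)=d$, the orthogonal complement of $U$ in $M(l,\tau)$ is
$U^\bot=\varepsilon_l\Pi_{d-1}E_0$. We have seen that $F_{l,\tau}$ is orthogonal
to $U\cap\varepsilon_k^{-1}U$. As $\varepsilon_k$ is self-adjoint,
$$F_{l,\tau}\in U^\bot+\varepsilon_kU^\bot
=(\varepsilon_l\Pi_{d-1}+\varepsilon_k\varepsilon_l\Pi_{d-1})E_0.$$
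Multiplication by $W_kW_l$ carries the three spaces $\varepsilon_l\Pi_{d-1}$,
$\varepsilon_k\varepsilon_l\Pi_{d-1}$ and $\Pi_c$ to the spans of the three
families in Lemma \ref{indep}, with $(n_1,n_2,n_3)=(d,d,c+1)$. Moreover
$$2d+c+1=2p-2\tau-c+1\le m-\tau+1.$$
So the sum of the three spaces in $\CC^{\{\tau,\ldots,m\}}$ is direct. By the
isomorphism in Proposition \ref{flags} we conclude that $F_{l,\tau}=0$.

\medskip
Now $F\in M_{\le k}$, and (\ref{test}) with $G=F$ gives $(F,F)=0$.
\end{proof}

\section{The number of nodes}

\begin{theorem}\label{nodes}
Let $N_n(2k)$ be the least number of nodes of a cubature formula of degree $2k$
with complex nodes and weights. Then
$$N_3(2k)\ge\frac{81}{80}(k+1)^2\qquad\hbox{for }k\ge7,$$
and for every $n\ge3$
$$\liminf_{k\to\infty}\ \frac{N_n(2k)}{\dim A_{\le k}}\ge1+4^{-n-1}.$$
\end{theorem}

\begin{proof}
Let $N=N_n(2k)$, $1\le p\le k/3$ and $m=2p$. By Proposition \ref{inj} evaluation
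at the nodes embeds $M_{\le k}+P_{k-p}$ in a space of dimension $Nh_n(m)$.

The space $\pi_\sigma M_{\le k}$ is the sum of the $[l,\tau]$ with
$\tau\le\sigma\le l\le k$. So its dimension is that of the representation
$[k,\sigma]$ of $\Orth(n+1)$. By (\ref{weyl}) this is
$$\dim A_{\le k}\cdot h_{n-1}(\sigma)\,(1-\theta_\sigma/\theta_{k+1}).$$
The multiplicities of the types with $l=k+j>k$ in $P_{k-p}$ were found in Step 2
above. Hence
\begin{equation}\label{bound}
N\ge\dim A_{\le k}\Big(1-\frac{\bar\theta}{\theta_{k+1}}\Big)
+\frac1{h_n(m)}\sum_{\substack{j\ge1,\ \tau\ge0\\ j+\tau\le p}}
\Big(\Big\lfloor\frac{p-j-\tau}2\Big\rfloor+1\Big)\dim[k+j,\tau],
\end{equation}
where
$$\bar\theta=\frac1{h_n(m)}\sum_{\sigma=0}^mh_{n-1}(\sigma)\theta_\sigma.$$

Let $n=3$ and $s=k+1$. Then $\dim A_{\le k}=\theta_{k+1}=s^2$ and
$\bar\theta=m(m+1)/3$. The multiplicities for $\tau=0$ and $\tau=1$ add up to
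$p-j+1$, and $\dim[k+j,\tau]=2s+2j-1$. So (\ref{bound}) reads
$$N\ge s^2-\frac{2p(2p+1)}3+\frac{p(p+1)(6s+2p+1)}{6(4p+1)}.$$
Since $\frac{p(p+1)}{4p+1}\ge\frac p4+\frac3{20}$, we get
$$N\ge s^2+\frac{ps}4-\frac{5p^2}4-\frac{5p}8+\frac{3s}{20}
=\frac{81}{80}s^2-\frac54\Big(p-\frac s{10}\Big)^2-\frac{5p}8+\frac{3s}{20}.$$
For $s\ge8$ let $p$ be an integer with $|p-s/10|\le1/2$. Then $1\le p\le k/3$,
and
$$N\ge\frac{81}{80}s^2+\frac{7s-50}{80}\ge\frac{81}{80}s^2.$$
This proves both assertions for $n=3$.

Let $n\ge4$, $\delta=2^{-n-2}$ and $p=\lfloor\delta k\rfloor$, and let
$k\to\infty$. From $h_n(a)\sim2a^{n-2}/(n-2)!$ we obtain
$$\frac{\bar\theta}{\theta_{k+1}}\to4\delta^2\,\frac{n-2}n,\qquad
\frac{h_n(k)}{\dim A_{\le k}}\sim\frac{n-1}k,\qquad
h_n(m)\sim\frac{2^{n-1}p^{n-2}}{(n-2)!}.$$
By (\ref{weyl}), uniformly in the range of the sum,
$$\dim[k+j,\tau]\ge(1-\delta^2-o(1))\,h_n(k)\,h_{n-2}(\tau).$$
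Moreover
$$\sum_{j,\tau}\Big(\Big\lfloor\frac{p-j-\tau}2\Big\rfloor+1\Big)h_{n-2}(\tau)
\sim\int_0^p\frac{(p-\tau)^2}2\,\frac{\tau^{n-4}}{(n-4)!}\,d\tau
=\frac{p^{n-1}}{(n-1)!}.$$
So the second term of (\ref{bound}), divided by $\dim A_{\le k}$, has lower limit
at least $(1-\delta^2)\,\delta/2^{n-1}=8\delta^2(1-\delta^2)$. Altogether
$$\liminf\frac N{\dim A_{\le k}}\ge1+4\delta^2
+8\delta^2\Big(\frac1n-\delta^2\Big)\ge1+4^{-n-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduce} we have $2\rk q_n^s\ge N_n(2s-2)$. Since
$\dim A_{\le s-1}\sim2T_{n,s}$, Theorem \ref{nodes} gives the first assertion.
It also gives $\rk q_3^s\ge\frac{81}{160}s^2$ for $s\ge8$. For $s\le7$ this
inequality follows from $\rk q_3^s\ge T_{3,s}$. The remaining bound is
Proposition \ref{linear}.
\end{proof}

\end{document}
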